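\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\floor}[2]{\left\lfloor\frac{#1}{#2}\right\rfloor}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A case-free approach to the power of 2 in involution numbers]
{A case-free approach to the power of 2 in the number of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We read off the largest power of $2$ in the number $t_n$ of involutions
from a single relation between $t_{n+4}$, $t_n$ and $t_{n-4}$, with no
division into cases. We also obtain the known lower bound for the power
of a prime $p$ in the number of permutations $\pi$ with $\pi^p=1$ from
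one congruence and a short induction. The first argument applies equally
to the signed sum of involutions.
\end{abstract}

\maketitle

\section{Introduction}
The number of solutions of an equation in a symmetric group is often
divisible by a high power of a prime; see, for example,
\cite{AM,CHM,GN,Kallat,KK,KST,KM,Ochiai}. This paper gives short proofs
of the two basic results of this kind.

For a prime $p$, write $\tau_p(n)$ for the number of permutations $\pi$
of $[n]=\{1,\dots,n\}$ with $\pi^p=1$, where $\tau_p(0)=1$, and put
$t_n=\tau_2(n)$. Write $\ord_p(a)$ for the exponent of $p$ in $a$, with
$\ord_p(0)=\infty$.

The first result is the bound
\begin{equation}\label{eq:bound}
\ord_p(\tau_p(n))\geq\floor np-\floor n{p^2}.
\end{equation}
Chowla, Herstein and Moore \cite{CHM} proved it for $p=2$ in 1951, and
Grady and Newman \cite{GN} proved it for all $p$. According to
\cite{KM}, Dress and Yoshida had obtained it in 1991. The second result
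is the formula
\begin{equation}\label{eq:exact}
\ord_2(t_n)=\floor n2-2\floor n4+\floor{n+1}4,
\end{equation}
which Ochiai \cite{Ochiai} found by a $p$-adic study of $\tau_p(n)$
along residue classes modulo $p^2$. For these early papers we rely on
later accounts, chiefly \cite{KK,KM}.

Kim and Kim \cite{KK} proved \eqref{eq:bound} and \eqref{eq:exact}, as
their main results, by sorting permutations into classes indexed by
multisets of cycles or by graphs. Krattenthaler and M\"uller \cite{KM}
derived \eqref{eq:bound} from Dwork's lemma, and Kallat
\cite[Theorem~8.19]{Kallat} recently derived \eqref{eq:exact} from an
Euler product. The simplest earlier proof of \eqref{eq:exact} that we
know, and the closest to ours, is due to Amdeberhan and Moll
\cite[Theorem~4.1]{AM}. It is an induction with four cases, one for each
residue of $n$ modulo $4$. It uses three recurrences, choosing in each
case one in which a single term has the smallest order.

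We keep their idea of iterating the recurrence for $t_n$ until one term
dominates. Our observation is that there is one recurrence in which the
same term dominates for every $n$. The four cases then reduce to the
fact that the product of a complete set of residues modulo $4$ is
divisible by $8$. Our proof of \eqref{eq:bound} also uses just one
recurrence. It needs neither the enumeration of classes nor an
integrality theorem such as Dwork's lemma.

We prove \eqref{eq:bound} in Section~\ref{sec:p} and \eqref{eq:exact} in
Section~\ref{sec:2}; the two sections are independent. In
Section~\ref{sec:sign} we apply the second argument to the signed sum
of involutions.

\section{An inductive proof}\label{sec:p}
Fix a prime $p$. There are $n!/(i!\,j!\,p^j)$ permutations of $[n]$ with
$i$ fixed points and $j$ cycles of length $p$, where $n=i+pj$. Hence
\[
F(x):=\sum_{n\geq0}\tau_p(n)\frac{x^n}{n!}=e^{f(x)},
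\qquad f(x)=x+\frac{x^p}{p}.
\]
The following lemma is a case of a classical congruence for Bell
polynomials (cf.~\cite{Carlitz}). We prove it by the standard rotation
argument (cf.~\cite{RS} and \cite[Lemma~2.2]{Kallat}).

\begin{lem}\label{lem:deriv}
The $p$th derivative of $F$ is $PF$, where $P\in\Z[x]$ and
\[
P\equiv x^{p^2-p}\pmod p.
\]
\end{lem}
\begin{proof}
Repeated use of the product rule (Fa\`a di Bruno's formula) gives
$P=\sum_{\Pi}\prod_{B\in\Pi}f^{(|B|)}$, where $\Pi$ runs over the set
partitions of $\Z/p\Z$. Translating $\Pi$ does not change its summand,
so modulo $p$ only the translation-invariant partitions contribute. If
such a partition has two distinct elements $a$ and $a+d$ in one block,
then that block contains $a+2d,a+3d,\dots$, hence everything. This
leaves the partition into singletons and the partition with one block.
By Wilson's theorem,
\[
P\equiv(f')^p+f^{(p)}=(1+x^{p-1})^p+(p-1)!\equiv x^{p^2-p}\pmod p.
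\qedhere
\]
\end{proof}

\begin{example}
For $p=2$ we have $P=x^2+2x+2$, and for $p=3$ we have
$P=x^6+3x^4+6x^3+3x^2+6x+3$.
\end{example}

\begin{thm}\label{thm:bound}
For every prime $p$ and every $n\geq0$,
\[
\ord_p(\tau_p(n))\geq\floor np-\floor n{p^2}.
\]
\end{thm}
\begin{proof}
Call the right side $e(n)$. It counts the integers in $[n]$ divisible by
$p$ but not by $p^2$. It vanishes for $n<p$, which starts an induction.
Write $P=\sum_jc_jx^j$. Comparing coefficients in $F^{(p)}=PF$ gives
\[
\tau_p(n+p)=\sum_{j=0}^{n}c_j\,\frac{n!}{(n-j)!}\,\tau_p(n-j).
\]
Assuming the theorem for $0,\dots,n$, we show that $p^{e(n+p)}$ divides
every term.

The product $n!/(n-j)!$ contains at least $e(n)-e(n-j)$ multiples of
$p$. So a term with $p\mid c_j$ has order at least $1+e(n)\geq e(n+p)$.
By Lemma~\ref{lem:deriv}, the only other possible term has $j=p^2-p$.
There the product contains $p-1$ multiples of $p$, so the order is at
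least $p-1+e(n+p-p^2)=e(n+p)$.
\end{proof}

\section{The exact power of 2 for involutions}\label{sec:2}
An involution of $[n+1]$ either fixes $n+1$ or exchanges it with one of
$n$ other letters. Thus $t_{n+1}=t_n+nt_{n-1}$ for $n\geq1$, which gives
Table~\ref{tab:t}.

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
$n$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\\hline
$t_n$ & 1 & 1 & 2 & 4 & 10 & 26 & 76 & 232\\\hline
$\ord_2(t_n)$ & 0 & 0 & 1 & 2 & 1 & 1 & 2 & 3\\\hline
\end{tabular}
\smallskip
\caption{The first eight involution numbers and their orders.}
\label{tab:t}
\end{table}

We double the step of this recurrence twice, by the elimination familiar
from the contraction of continued fractions.

\begin{lem}\label{lem:four}
For $n\geq4$,
\begin{equation}\label{eq:four}
t_{n+4}=2(n^2+5n+5)\,t_n-n(n+3)(n-2)(n-3)\,t_{n-4}.
\end{equation}
\end{lem}
\begin{proof}
For $n\geq2$ we have $t_{n+2}=(n+2)t_n+nt_{n-1}$ and
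$t_{n-1}=t_n-(n-1)t_{n-2}$. Therefore
\[
T_n:=t_{n+2}-2(n+1)t_n+n(n-1)t_{n-2}=0.
\]
In $T_{n+2}+2(n+3)T_n+n(n+3)T_{n-2}=0$ the terms in $t_{n+2}$ and
$t_{n-2}$ cancel, and the coefficient of $t_n$ is
\[
(n+2)(n+1)-4(n+3)(n+1)+n(n+3)=-2(n^2+5n+5).
\]
What remains is \eqref{eq:four}.
\end{proof}

\begin{thm}\label{thm:exact}
For every $n\geq0$ we have $\ord_2(t_{n+4})=\ord_2(t_n)+1$. Hence
\[
\ord_2(t_n)=\floor n2-2\floor n4+\floor{n+1}4.
\]
\end{thm}
\begin{proof}
Table~\ref{tab:t} gives the first assertion for $n<4$. Let $n\geq4$ and
$h=\ord_2(t_n)$, so that $\ord_2(t_{n-4})=h-1$ by induction. The number
$n^2+5n+5$ is odd. The numbers $n$, $n+3$, $n-2$, $n-3$ are distinct
modulo $4$, so their product is divisible by $8$. Thus the two terms on
the right of \eqref{eq:four} have orders $h+1$ and at least $h+2$, and
$\ord_2(t_{n+4})=h+1$.

Both sides of the displayed formula therefore begin $0,0,1,2$ and
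increase by $1$ when $n$ increases by $4$.
\end{proof}

This completes the proofs of \eqref{eq:bound} and \eqref{eq:exact}.

\begin{remark}
Let $\beta_n$ be the odd part of $t_n$. Dividing \eqref{eq:four} by
$2^{h+1}$ gives
\[
\beta_{n+4}=(n^2+5n+5)\beta_n-\tfrac14n(n+3)(n-2)(n-3)\beta_{n-4}
\qquad(n\geq4).
\]
Together with \eqref{eq:exact}, Kim and Kim \cite[Theorem~3.3]{KK}
record another expression for $\beta_n$, which restates the count used
in their proof. We did not need that count, but we include their
argument for it so that the whole statement is covered.

Let $g_n$ be the number of simple graphs on $\lceil n/2\rceil$ labeled
vertices in which all degrees are at most $2$ and, for odd $n$, the last
vertex has degree at most $1$. Put $m=\lfloor n/2\rfloor$ and
$d_j=1\cdot3\cdots(2j-1)$, with $d_0=1$. View an involution as a
matching, contract each of the $m$ pairs $\{2i-1,2i\}$, and delete
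loops. Double edges form whole components, so
$\binom m{2s}d_s\,g_{n-4s}$ of the resulting graphs have $s$ double
edges. Each double edge lifts in two ways. So does each of the other
$m-2s$ pairs: we choose how to attach its edges or, if it has none,
whether to exchange its two letters. Thus
\[
t_n=\sum_s2^{m-s}\binom m{2s}d_s\,g_{n-4s}.
\]
Write $n=4k+r$ with $0\leq r<4$, and put $\varepsilon=\lfloor
r/2\rfloor$ and $s=k-i$. Theorem~\ref{thm:exact} says that
$\ord_2(t_n)=k+\varepsilon+\delta_{r,3}$, where $\delta$ is the
Kronecker delta. Since $(2j+\varepsilon)!=2^jj!\,d_{j+\varepsilon}$, we
obtain their expression
\[
\beta_n=\sum_{i=0}^k2^{i-\delta_{r,3}}\binom ki
\frac{d_{k+\varepsilon}}{d_{i+\varepsilon}}\,g_{4i+r}.
\]
\end{remark}

\section{Signed sum of involutions}\label{sec:sign}
Let $t_n^e$ and $t_n^o$ count the even and the odd involutions of $[n]$,
and put $s_n=t_n^e-t_n^o$. Then $s_0=s_1=1$ and
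$s_{n+1}=s_n-ns_{n-1}$. The order of $s_n$, found in
\cite[Theorem~5.2]{KK}, is less regular than that of $t_n$. The
irregularity comes entirely from a factor $n-2$, so we put
$u_n=s_n/(n-2)$ for $n\geq3$; see Table~\ref{tab:u}.

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
$n$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\\hline
$s_n$ & $-2$ & $-2$ & 6 & 16 & $-20$ & $-132$ & 28 & 1216\\\hline
$u_n$ & $-2$ & $-1$ & 2 & 4 & $-4$ & $-22$ & 4 & 152\\\hline
$\ord_2(u_n)$ & 1 & 0 & 1 & 2 & 2 & 1 & 2 & 3\\\hline
\end{tabular}
\smallskip
\caption{The signed sums and their quotients by $n-2$.}\label{tab:u}
\end{table}

\begin{thm}\label{thm:sign}
If $n=4k+r$ with $k\geq0$ and $0\leq r<4$, then
\[
\ord_2(s_n)=
\begin{cases}
k,&r=0,1,\\
k+3+\ord_2(k),&r=2,\\
k+1,&r=3.
\end{cases}
\]
\end{thm}
\begin{proof}
The values $s_0=s_1=1$ and $s_2=0$ settle $n<3$. From
$s_{n+2}=-ns_n-ns_{n-1}$ and $s_{n-1}=s_n+(n-1)s_{n-2}$ we get, for
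$n\geq5$,
\[
U_n:=u_{n+2}+2(n-2)u_n+(n-1)(n-4)u_{n-2}=0.
\]
For $n\geq7$, the relation $U_{n+2}-2nU_n+n(n-1)U_{n-2}=0$ reads
\[
u_{n+4}=2(n^2-3n+1)\,u_n-n(n-1)(n-3)(n-6)\,u_{n-4}.
\]
Again the quadratic is odd and the four linear factors are distinct
modulo $4$. Starting from Table~\ref{tab:u}, the induction of
Theorem~\ref{thm:exact} gives $\ord_2(u_{n+4})=\ord_2(u_n)+1$ for all
$n\geq3$. For $r=0,1,2,3$, the order of $u_n$ is therefore
$k-1$, $k$, $k+1$, $k+1$, while that of $n-2$ is $1$, $0$,
$2+\ord_2(k)$, $0$. Adding them proves the theorem.
\end{proof}

When $n\equiv2,3\pmod4$, the orders of $t_n$ and $s_n$ differ, and the
smaller one is $\lfloor n/4\rfloor+1$. As $t_n^e$ and $t_n^o$ are
$\frac12(t_n\pm s_n)$, we recover \cite[Corollary~5.3]{KK}.

\begin{cor}
If $n\equiv2,3\pmod4$, then
$\ord_2(t_n^e)=\ord_2(t_n^o)=\lfloor n/4\rfloor$.
\end{cor}

When $n\equiv0,1\pmod4$, the orders of $t_n$ and $s_n$ agree, and those
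of $t_n^e$ and $t_n^o$ depend on finer congruences. We do not reprove
these further results; see \cite[Section~5]{KK} and \cite{KST}.

\end{document}
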